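# A short proof of the equivalence of Laplace, Residue, and Euler integral representations of GKZ hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsubara-Heo constructed bases of cycles for the Laplace, Residue, and Euler integrals of a GKZ system. He also proved that, for a non-resonant parameter, the system is isomorphic to each of the three corresponding direct images. We give short proofs of both results. The cycles are handled by a single Taylor expansion. The isomorphisms follow from the Nullstellensatz and two short exact sequences, and they hold without his assumption that the exponents of the Euler integral are non-integral.

## 1. Introduction

Up to $\Gamma$-factors, the Gauss series ${}_2F_1(\alpha,\beta,\gamma;z)$ equals Euler's integral $\int_0^1t^{\alpha-1}(1-t)^{\gamma-\alpha-1}(1-zt)^{-\beta}dt$. A power in such an integrand can be traded for a new variable in two ways:

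$$h^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-yh}y^{\beta-1}dy=\frac1{2\pi\mathrm i}\oint\frac{y^{\beta-1}dy}{1-yh}.$$

Here $\operatorname{Re}h,\operatorname{Re}\beta>0$, and the circle runs clockwise around $1/h$. The first formula produces a Laplace integral and the second a Residue integral.

The same three forms exist for GKZ systems. Split $\{1,\dots,N\}$ into blocks $I_0,\dots,I_k$, where $I_0$ may be empty and $k$ may be $0$. Consider Laurent polynomials $h_l=\sum_{j\in I_l}z_jx^{\mathring{\mathbf a}(j)}$ in $x=(x_1,\dots,x_n)$, and put

$$m=n+k,\qquad t=(y_1,\dots,y_k,x_1,\dots,x_n),\qquad d=(\gamma,c)\in\mathbb C^k\times\mathbb C^n.$$

Let $A=(a_{ij})$ be the $m\times N$ matrix with columns $\mathbf a(j)=(\mathbf e_l,\mathring{\mathbf a}(j))$ for $j\in I_l$, where $\mathbf e_0=0$. With $D$ the Weyl algebra in $z$, the GKZ system is

$$M_A(d)=D\Big/\Big(\sum_iDE_i+\sum_{Av=Av'}D(\partial^v-\partial^{v'})\Big),\qquad E_i=\sum_ja_{ij}z_j\partial_j+d_i.$$

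Its Laplace, Euler, and Residue integrands are

$$\Phi_L=e^{h_0+\sum_{l\ge1}y_lh_l}\,t^d,\qquad \Phi_E=e^{h_0}h_1^{-\gamma_1}\cdots h_k^{-\gamma_k}x^c,\qquad \Phi_R=\frac{e^{h_0}\,t^d}{\prod_{l\ge1}(1-y_lh_l)}.$$

Series solutions are treated in [GZK] and [FF], Euler integrals in [GKZ], and Residue integrals with $k=1$ in [B1]. For Laplace integrals, Schulze and Walther [SW] compared $M_A(d)$ with a direct image by means of Euler–Koszul homology; see also [Fu]. Matsubara-Heo [M1] connected these viewpoints by two results.

**(I)** A regular triangulation gives explicit bases of cycles, related to $\Gamma$-series by character matrices [M1, Theorems 3.8, 4.3, 5.3, 7.3, 7.5].

**(II)** If $d$ is non-resonant and $\gamma_l\notin\mathbb Z$ for all $l$, then $M_A(d)$ is canonically isomorphic to the direct image attached to each of $\Phi_L,\Phi_E,\Phi_R$ [M1, Theorem 6.10].

We reprove (I) as Theorem 3.3 and the main theorem (II) as Theorem 4.5. The two proofs are independent.

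For (I) we keep the coordinates and product cycles of [M1]. Its five cases, partly unified in [M2], become one computation. We obtain the Pochhammer cycle as the boundary of a product of truncated Hankel contours, so that its integral formula [B1, Proposition 6.1] follows from Stokes' theorem. Modified products of Hankel contours also appear in [CFG].

The proof of (II) in [M1] uses [SW], the Fourier transform, base change, and distinguished triangles. The most elementary earlier argument we know is that of Adolphson and Sperber [AS]. It covers the top Laplace cohomology, and the Euler integral when $k=1$ and $h_0=0$. It proceeds by induction over the facets of a cone, with a filtration and a homotopy at each step.

We work instead over the commutative ring generated by the operators $z_j\partial_j$. Over this ring the Laplace complex is a direct sum of Koszul complexes of linear polynomials. Its lower cohomology therefore vanishes, and the comparison with $M_A(d)$ says only that certain polynomials have no common zero. The other two isomorphisms come from two resolutions of a localization.

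Several ingredients are borrowed. The description of $D\Phi_L$ is Adolphson's [A], and the map $\operatorname{cay}$ below is that of [AS, §3]. Ideals of falling factorials occur in Saito's work on $b$-ideals [S]. The role of the facets goes back to Dwork (see [B2, §2]). Reduction of pole order is the classical method of Leray and Griffiths.

**General Notation.** We write $\mathrm i=\sqrt{-1}$, $\mathbb N=\mathbb Z_{\ge0}$, $|v|=\sum v_i$, and $\Gamma(v)=\prod\Gamma(v_i)$. Powers, factorials, and Pochhammer symbols of vectors are products over the entries. The superscript $(l)$ denotes the part of a vector or index set belonging to $I_l$. We put $w_j=z_jt^{\mathbf a(j)}$ and $H_l=\sum_{j\in I_l}w_j$, so that $H_0=h_0$ and $H_l=y_lh_l$ for $l\ge1$.

**Assumption.** As in [M1], $\mathbb ZA=\mathbb Z^m$.

## 2. Review on $\Gamma$-series and direct images

This section states the two background facts that we quote.

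Let $\sigma\subset\{1,\dots,N\}$ have $m$ elements, with complement $\bar\sigma$ and $r=|\det A_\sigma|\ne0$. For $j\in\bar\sigma$ and $\mu\in\mathbb N^{\bar\sigma}$ put

$$\beta_j=A_\sigma^{-1}\mathbf a(j),\qquad s_j=|\beta_j|,\qquad \zeta_j=z_\sigma^{-\beta_j}z_j,\qquad \alpha(\mu)=A_\sigma^{-1}(d+A_{\bar\sigma}\mu).$$

Write $\mu\equiv\mu'$ if $\alpha(\mu)-\alpha(\mu')\in\mathbb Z^\sigma$. The map $\mu\mapsto A_{\bar\sigma}\mu$ identifies the classes with the elements of $G_\sigma=\mathbb Z^m/A_\sigma\mathbb Z^\sigma$. Choose representatives $\mathbf k(1),\dots,\mathbf k(r)$ and define

$$\varphi_{\sigma,\mathbf k(j)}=z_\sigma^{-\alpha(0)}\sum_{\mu\equiv\mathbf k(j)}\frac{\zeta^\mu}{\Gamma(\mathbf 1-\alpha(\mu))\,\mu!}.$$

Let $U_\sigma\subset(\mathbb C^\times)^N$ be defined by $|\zeta_j|<R$ for those $j$ with $s_j=1$, where $R$ is sufficiently small. We fix branches of the $\log z_j$ locally.

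A regular triangulation $T$ of the cone $\mathbb R_{\ge0}A$ is identified with its set of maximal simplices. It is *convergent* if $s_j\le1$ for all $\sigma\in T$ and $j\in\bar\sigma$. The parameter $d$ is *very generic* if no $\alpha(\mu)$ has an integer entry, for any $\sigma\in T$.

**Theorem 2.1** ([GZK], [FF]). *If $T$ is convergent and $d$ is very generic, the series $\varphi_{\sigma,\mathbf k(j)}$, $\sigma\in T$, form a basis of solutions of $M_A(d)$ on the non-empty open set $U_T=\bigcap_{\sigma\in T}U_\sigma$.*

We turn to direct images. Put $B=\mathbb C[z][x^{\pm1}]$ and $g_l=1-y_lh_l$, and consider the spaces of functions

$$V_L=B[y^{\pm1}]\Phi_L,\qquad V_E=B[(h_1\cdots h_k)^{-1}]\Phi_E,\qquad V_R=B[y^{\pm1},(g_1\cdots g_k)^{-1}]\Phi_R.$$

The algebra $D$ and the operators $\nabla_i=t_i\,\partial/\partial t_i$ act on them by differentiation, and these actions commute. Let $K(V)$ be the Koszul complex of $\nabla_1,\dots,\nabla_m$ on $V$, with its top term in degree $0$. For $V_E$ we use only $\nabla_{k+1},\dots,\nabla_m$.

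These are relative de Rham complexes written in the basis $dt_i/t_i$. The direct image of a connection on the complement of a hypersurface in $\mathbb A^N\times\mathbb G_m^p$ is computed by its relative de Rham complex of global sections [HTT, §1.5]. Thus $K(V_L)$, $K(V_E)$, and $K(V_R)$ represent the three direct images in (II).

Finally, each facet of $\mathbb R_{\ge0}A$ is cut out by a primitive integral linear form $\ell$ that is non-negative on the cone. The parameter $d$ is *non-resonant* if $\ell(d)\notin\mathbb Z$ for all these forms.

## 3. Construction of integration contours

All chains are placed in logarithmic coordinates, which fixes the branches of all powers. We use Hankel's formula $\int e^\rho\rho^{a-1}d\rho=2\pi\mathrm i/\Gamma(1-a)$. Its contour comes from $-\infty$, runs once around a circle $|\rho|=\delta$, and returns, with $\arg\rho$ increasing from $-\pi$ to $\pi$.

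**Lemma 3.1.** *For $q\ge1$ there is a compact $(q-1)$-cycle $P_{q-1}$ in $\{\log u\in\mathbb C^q\mid u_1+\dots+u_q=1\}$ such that, for all $\alpha\in\mathbb C^q$,*

$$\int_{P_{q-1}}u^{\alpha-\mathbf 1}du=\frac{(2\pi\mathrm i)^qe^{-\pi\mathrm i|\alpha|}}{\Gamma(|\alpha|)\,\Gamma(\mathbf 1-\alpha)},\qquad du=du_2\wedge\dots\wedge du_q.\tag{3.1}$$

*Proof.* Put $\xi_i=e^{\eta_i}$, $\rho=\sum\xi_i$, and $\omega=e^\rho\xi^\alpha d\eta$. Let $\lambda$ be the polygonal path through $\log q-\pi\mathrm i,\ -\pi\mathrm i,\ \pi\mathrm i,\ \log q+\pi\mathrm i$. For real $\tau$, let $Q_\tau$ be the cube $(\lambda+\tau)^q$ in $\eta$-space.

On $\partial Q_\tau$, one $\xi_i$ equals $-qe^\tau$ and the others have real part at most $e^\tau$. Hence $\operatorname{Re}\rho\le-e^\tau$ there, and we choose $\arg\rho\in(\pi/2,3\pi/2)$. Define $P_{q-1}$ as the image of $\partial Q_0$ under $\log u_i=\eta_i-\log\rho$.

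Both sides of (3.1) are entire, so we may assume $\operatorname{Re}|\alpha|>0$. Then $\int_{Q_\tau}\omega\to0$ as $\tau\to-\infty$. As $\tau\to+\infty$, Hankel's formula in each variable gives the limit $(2\pi\mathrm i)^q/\Gamma(\mathbf 1-\alpha)$. By Stokes' theorem, this limit is the integral of $\omega$ over the chain swept out by the $\partial Q_\tau$, $\tau\in\mathbb R$.

On that chain $\omega=e^\rho\rho^{|\alpha|-1}d\rho\wedge u^{\alpha-\mathbf 1}du$. As $\tau$ varies, $u$ stays fixed and $\rho$ describes a ray in the left half-plane. The integral along the ray is $e^{\pi\mathrm i|\alpha|}\Gamma(|\alpha|)$, which gives (3.1). ∎

Fix a simplex $\sigma$ with $s_j\le1$ for all $j\in\bar\sigma$. We treat the Residue case (R) and the Euler case (E) together. The Laplace integral is their common special case $k=0$. Put $\kappa_0(S)=e^S$, and for $l\ge1$ put

$$\kappa_l(S)=(1-S)^{-1}\ \text{ in case (R)},\qquad \kappa_l(S)=S^{-\gamma_l}\ \text{ in case (E)}.$$

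In both cases the integrand is $t^d\prod_{l=0}^k\kappa_l(H_l)$.

Use the coordinates $\xi_i=e^{\eta_i}=w_i$ for $i\in\sigma$, that is, $\eta=\log z_\sigma+{}^tA_\sigma\log t$. Then

$$t^d=z_\sigma^{-\alpha(0)}\xi^{\alpha(0)},\qquad H_l=S_l+\sum_{j\in\bar\sigma^{(l)}}\zeta_j\xi^{\beta_j},\qquad S_l=\sum_{i\in\sigma^{(l)}}\xi_i.$$

For $1\le l\le k$, the $l$-th row of $A$ is the indicator of $I_l$. So $\sigma^{(l)}\neq\varnothing$, and $|(A_\sigma^{-1}b)^{(l)}|=b_l$ for every $b\in\mathbb C^m$. Consequently

$$|\alpha(\mu)^{(l)}|=\gamma_l+|\mu^{(l)}|\quad(l\ge1),\qquad |\beta_j^{(0)}|=\begin{cases}s_j&(j\in I_0),\\ s_j-1&(j\notin I_0).\end{cases}\tag{3.2}$$

In each block we define a chain $\mathcal C_l$. Write $q=|\sigma^{(l)}|$.

- **Block $0$.** Put $\xi^{(0)}=\rho u$, with $\rho$ on the Hankel contour of radius $\delta\ge1$ and $u\in P_{q-1}$. If $q=0$, take a point.
- **Block $l\ge1$, case (R).** Let $(1-S_l,\xi^{(l)})$ run over $P_q$.
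- **Block $l\ge1$, case (E).** Choose $i_l\in\sigma^{(l)}$. Put $\eta_{i_l}=0$ and $\xi_i=e^{\pi\mathrm i}u_i$ for $i\ne i_l$, where $u\in P_{q-1}$ has $u_{i_l}$ as its first coordinate. Then $S_l=u_{i_l}$, which determines $\log S_l$.

Let $d\eta^{(l)}$ be the product of the $d\eta_i$ in the block, with $d\eta_{i_l}$ omitted in case (E).

**Lemma 3.2.** *Let $p\in\mathbb N$ and $\alpha\in\mathbb C^{\sigma^{(l)}}$. If $l\ge1$, assume $|\alpha|=\gamma_l+p$. Then the $p$-th derivative of $\kappa_l$ satisfies*

$$\int_{\mathcal C_l}\kappa_l^{(p)}(S_l)\,\xi^\alpha d\eta^{(l)}=\frac{(2\pi\mathrm i)^q\,\epsilon_l}{\Gamma(\mathbf 1-\alpha)}.$$

*Here $\epsilon_0=1-e^{-2\pi\mathrm i|\alpha|}$ if $q>0$, and $\epsilon_0=1$ if $q=0$. For $l\geq1$,*

$$\epsilon_l=\frac{2\pi\mathrm i\,e^{-\pi\mathrm i\gamma_l}}{\Gamma(\gamma_l)}\ \text{ in case (R)},\qquad \epsilon_l=\frac{e^{-\pi\mathrm i(1-\gamma_l)}}{\Gamma(\gamma_l)}\ \text{ in case (E)}.$$

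*Proof.* For $l=0$ and $q>0$, multiply Hankel's formula by (3.1) and use $\Gamma(a)\Gamma(1-a)=\pi/\sin\pi a$. The case $q=0$ is trivial.

In case (R), $\kappa_l^{(p)}=p!\,(1-S_l)^{-p-1}$. Apply (3.1) with the exponents $(-p,\alpha)$, whose sum is $\gamma_l$.

In case (E), $\kappa_l^{(p)}=(-1)^p(\gamma_l)_pS_l^{-\gamma_l-p}$, and $\xi^\alpha$ contributes the phase $e^{\pi\mathrm i(\gamma_l+p-\alpha_{i_l})}$. Apply (3.1) with the exponents $1-\gamma_l-p$ and $\alpha_i$ $(i\ne i_l)$, whose sum is $1-\alpha_{i_l}$. Then use $(\gamma_l)_p/\Gamma(\gamma_l+p)=1/\Gamma(\gamma_l)$. ∎

For $\tilde{\mathbf k}\in\mathbb Z^\sigma$, translate $\prod_l\mathcal C_l$ by $2\pi\mathrm i\tilde{\mathbf k}$, leaving the $\log S_l$ unchanged. Carry the result to $\log t$-space, and in case (E) project it to $\log x$-space.

The Jacobian of $\eta$ with respect to $\log t$ is $\pm r$. The same holds with respect to $\log x$ on the slice where the $\eta_{i_l}$ are constant, because $\eta_{i_l}-\log y_l$ is an affine function of $\log x$. We give the chain the multiplicity $\pm r$ that cancels this Jacobian, and call it $\Gamma_{\sigma,\tilde{\mathbf k}}$. Put

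$$f_{\sigma,\tilde{\mathbf k}}=\frac1{(2\pi\mathrm i)^{n+2k}}\int_{\Gamma_{\sigma,\tilde{\mathbf k}}}\Phi_R\frac{dt}t\quad\text{(R)},\qquad f_{\sigma,\tilde{\mathbf k}}=\frac1{(2\pi\mathrm i)^{n+k}}\int_{\Gamma_{\sigma,\tilde{\mathbf k}}}\Phi_E\frac{dx}x\quad\text{(E)}.$$

We check convergence. On the chain $|\rho|\ge\delta$, and all other parameters range over a fixed compact set. Put $\nu=\sum_{j\in\bar\sigma}|\zeta_j|\delta^{s_j-1}$. By (3.2) there is a constant $L$, independent of $\delta$, $\zeta$, and $\tilde{\mathbf k}$, such that

$$|H_0-\rho|\le L\nu|\rho|,\qquad |H_l-S_l|\le L\nu\quad(l\ge1).\tag{3.3}$$

If $\sigma^{(0)}=\varnothing$, the chain is compact and only the second estimate is needed.

Given $z\in U_\sigma$, take $\delta$ large. Since $R$ is small, $L\nu$ is then less than $1/2$. It is also less than half the distance from the values of $S_l$ to the singular point of $\kappa_l$, for every $l\geq 1$. So $\operatorname{Re}H_0\le-|\rho|/2$ on the two rays, and the $\kappa_l(H_l)$ with $l\ge1$ are bounded. In case (E), their branches are continued from $S_l$.

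These bounds hold on a polydisc centred at $0$ and containing $\zeta$. Hence $z_\sigma^{\alpha(0)}f_{\sigma,\tilde{\mathbf k}}$ is holomorphic in $\zeta$ on that polydisc, and we may differentiate under the integral sign.

At $\zeta=0$, the derivative $\partial_\zeta^\mu$ of the integrand is $\xi^{\alpha(\mu)}\prod_l\kappa_l^{(|\mu^{(l)}|)}(S_l)$. This is a product over the blocks, and by (3.2) Lemma 3.2 applies to each factor. The translation multiplies it by $e^{2\pi\mathrm i\,{}^t\tilde{\mathbf k}\alpha(\mu)}$. Taylor's formula therefore gives

$$f_{\sigma,\tilde{\mathbf k}}=C\,z_\sigma^{-\alpha(0)}\sum_{\mu\in\mathbb N^{\bar\sigma}}e^{2\pi\mathrm i\,{}^t\tilde{\mathbf k}\alpha(\mu)}\,\epsilon_\sigma(\mu)\,\frac{\zeta^\mu}{\Gamma(\mathbf 1-\alpha(\mu))\,\mu!}.\tag{3.4}$$

Here $\epsilon_\sigma(\mu)=1-e^{-2\pi\mathrm i|\alpha(\mu)^{(0)}|}$ if $\sigma^{(0)}\ne\varnothing$, and $\epsilon_\sigma(\mu)=1$ otherwise. The constant is

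$$C=\prod_{l=1}^k\frac{e^{-\pi\mathrm i\gamma_l}}{\Gamma(\gamma_l)}\quad\text{(R)},\qquad C=\prod_{l=1}^k\frac{e^{-\pi\mathrm i(1-\gamma_l)}}{\Gamma(\gamma_l)}\quad\text{(E)}.$$

**Theorem 3.3.** *Let $T$ be a convergent regular triangulation. For $\sigma\in T$, let $\tilde{\mathbf k}(1),\dots,\tilde{\mathbf k}(r)$ represent $\mathbb Z^\sigma/{}^tA_\sigma\mathbb Z^m$. Then $(f_{\sigma,\tilde{\mathbf k}(i)})_i=T_\sigma\,(\varphi_{\sigma,\mathbf k(j)})_j$ on $U_\sigma$, where*

$$T_\sigma=C\operatorname{diag}\Big(e^{2\pi\mathrm i\,{}^t\tilde{\mathbf k}(i)A_\sigma^{-1}d}\Big)_i\Big(e^{2\pi\mathrm i\,{}^t\tilde{\mathbf k}(i)A_\sigma^{-1}A_{\bar\sigma}\mathbf k(j)}\Big)_{i,j}\operatorname{diag}\big(\epsilon_\sigma(\mathbf k(j))\big)_j.$$

*Suppose that $d$ is very generic, that $\gamma_l\notin\mathbb Z_{\le0}$ for all $l$, and that no $\epsilon_\sigma(\mathbf k(j))$ vanishes. Then every $T_\sigma$ is invertible, and the $f_{\sigma,\tilde{\mathbf k}(i)}$ form a basis of solutions of $M_A(d)$ on $U_T$.*

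*Proof.* The exponential and $\epsilon_\sigma(\mu)$ in (3.4) depend only on the class of $\mu$. Grouping the terms by classes gives the formula.

The character $b\mapsto e^{2\pi\mathrm i\,{}^t\tilde{\mathbf k}A_\sigma^{-1}b}$ of $G_\sigma$ is trivial exactly when $\tilde{\mathbf k}\in{}^tA_\sigma\mathbb Z^m$. So the rows of the middle matrix are distinct characters, and they are linearly independent. Now apply Theorem 2.1. ∎

**Remark 3.4.** The case $k=0$ is [M1, Theorem 3.8]. The case $I_0=\varnothing$, where all $s_j=1$, is [M1, Theorems 4.3, 5.3]. The general case is [M1, Theorems 7.3, 7.5]. We used only the compactness of $P_{q-1}$ and (3.1), so the proof applies equally to the Pochhammer cycles of [B1] used there.

In case (E) with $|\sigma^{(l)}|=1$, [M1] takes a single point instead of the two-point cycle $P_0$. This divides $C$ by $1-e^{2\pi\mathrm i\gamma_l}$, which is non-zero for very generic $d$. In that case $\tilde{\mathbf k}$ may also be chosen with all $\tilde k_{i_l}=0$, as it is in [M1], since ${}^tA_\sigma\mathbf e_l$ is the indicator of $\sigma^{(l)}$.

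We have corrected some misprints. The factor $A_{\bar\sigma}$ is missing from some of the printed character matrices. The normalizing power of $2\pi\mathrm i$ is one too large when $\sigma^{(0)}\ne\varnothing$, and the last factor of $T_\sigma$ must be omitted when $\sigma^{(0)}=\varnothing$. Theorems 7.3 and 7.5 each list only one of the two non-vanishing conditions.

**Remark 3.5.** The condition on $\epsilon_\sigma$ can be removed by changing the cycle. Replace $\mathcal C_0$ by $Q_{\log\delta}$ together with the chain swept out by $\partial Q_\tau$ for $\tau\ge\log\delta$. By the proof of Lemma 3.1, the integral of $\omega$ over it is $(2\pi\mathrm i)^q/\Gamma(\mathbf 1-\alpha)$. The estimates (3.3) hold with $e^\tau$ in place of $|\rho|$ on the right, and $\operatorname{Re}S_0\le-e^\tau$ on the unbounded part. So Theorem 3.3 holds for these cycles with $\epsilon_\sigma=1$.

## 4. Equivalence of the integral representations

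In this section $d$ is non-resonant. Put $\theta_j=z_j\partial_j$, so that $E_i\in\mathbb C[\theta]$. The falling factorials

$$[\theta]_v=z^v\partial^v=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-v_j+1)\qquad(v\in\mathbb N^N)$$

form a basis of $\mathbb C[\theta]$. Non-resonance enters only through the following lemma.

**Lemma 4.1.** *Let $u,u'\in\mathbb Z^m$. The polynomials $E_i+u_i$ $(1\le i\le m)$ and $[\theta]_v$ $(Av\in u'+\mathbb NA)$ generate the unit ideal of $\mathbb C[\theta]$.*

*Proof.* By the Nullstellensatz it suffices to show that they have no common zero. Let $s\in\mathbb C^N$ satisfy $As=-d-u$. Put $J=\{j\mid s_j\notin\mathbb Z\}$ and $b=\sum_{j\in J}\mathbf a(j)$.

For each facet form $\ell$, the number $\sum_j\ell(\mathbf a(j))s_j=-\ell(d+u)$ is not an integer. So $\ell(\mathbf a(j))>0$ for some $j\in J$, and $\ell(b)>0$. Thus $b$ is interior to the cone, and a positive multiple of $b$ is a combination of all the $\mathbf a(j)$ with positive integer coefficients.

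Since $u'\in\mathbb ZA$, it follows that $Mb\in u'+\mathbb NA$ for some integer $M\geq 1$. Take $v_j=M$ for $j\in J$ and $v_j=0$ otherwise. Then $Av=Mb$ and $[s]_v\ne0$. ∎

Say that a function has *weight* $u\in\mathbb Z^m$ if it has the form $t^{u+d}F(w_1,\dots,w_N)$. Since $z_j=w_jt^{-\mathbf a(j)}$, the modules $V_L$ and $V_R$ are direct sums of weight spaces. So are the submodules and quotients used below. Each weight space is a $\mathbb C[\theta]$-module, and the chain rule gives

$$\nabla_i=E_i+u_i\quad\text{in weight }u.\tag{4.1}$$

The operators defining a Koszul complex annihilate its cohomology. Lemma 4.1 therefore has the following consequence.

$(\ast)$ *A Koszul cocycle of weight $u$ is a coboundary if, for some $u'$, its coefficients are annihilated by all $[\theta]_v$ with $Av\in u'+\mathbb NA$.*

We first treat the Laplace integral. Put $W=B[y]\Phi_L$.

**Proposition 4.2.** *The inclusions $K(D\Phi_L)\subset K(W)\subset K(V_L)$ are quasi-isomorphisms. The cohomology of these complexes is $M_A(d)$ in degree $0$, with generator $[\Phi_L]$, and vanishes in other degrees.*

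*Proof.* We have $\partial^v\Phi_L=t^{Av}\Phi_L$. Hence $D\Phi_L=\bigoplus_{u\in\mathbb NA}\mathbb C[z]\,t^u\Phi_L$, which lies in $W$, and the annihilator of $\Phi_L$ is generated by the $\partial^v-\partial^{v'}$ with $Av=Av'$. Moreover $\nabla_i(Q\Phi_L)=QE_i\Phi_L$ for $Q\in D$, by (4.1). So $H^0K(D\Phi_L)=M_A(d)$.

Next,

$$[\theta]_v(t^u\Phi_L)=w^vt^u\Phi_L=z^vt^{u+Av}\Phi_L.\tag{4.2}$$

Thus the weight $u$ part of $V_L$ is a free $\mathbb C[\theta]$-module with generator $t^u\Phi_L$. The polynomials $E_i+u_i$ have degree one and independent linear parts, so they form a regular sequence. By (4.1), $K(V_L)$ is exact outside degree $0$.

Finally, (4.2) lies in $D\Phi_L$ whenever $Av\in-u+\mathbb NA$. These $[\theta]_v$ therefore annihilate the weight $u$ parts of $V_L/D\Phi_L$ and $V_L/W$. By $(\ast)$, both quotients have acyclic Koszul complexes. ∎

To pass to the Euler integral, we integrate out the variables $y_l$. In the next lemma we fix $l$ and write $y,h,g,\gamma$ for $y_l,h_l,g_l,\gamma_l$.

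**Lemma 4.3.** *Put $\Delta=B[y^{\pm1},g^{-1}]/B[y^{\pm1}]$. The following are exact sequences of flat $B$-modules, where in* (a) *we assume $\gamma\notin\mathbb Z_{\le0}$:*

$$\text{(a)}\qquad 0\to B[y]\xrightarrow{\ y\partial_y+\gamma+yh\ }B[y]\xrightarrow{\ \operatorname{cay}\ }B[h^{-1}]\to0,$$

$$\text{(b)}\qquad 0\to\Delta\xrightarrow{\ y\partial_y+\gamma\ }\Delta\xrightarrow{\ \operatorname{res}\ }B[h^{-1}]\to0.$$

*The $B$-linear maps on the right are*

$$\operatorname{cay}(y^b)=(-1)^b(\gamma)_bh^{-b},\qquad \operatorname{res}(F)=-\operatorname*{Res}_{y=1/h}F\,(yh)^\gamma\frac{dy}y,$$

*with $(yh)^\gamma=1$ at $y=1/h$.*

*Proof.* (a) Identify $B[y]$ with $B[Y]$ as a $B$-module by $y^b=(-1)^b(\gamma)_bY^b$. The first map becomes $Y^b\mapsto(\gamma+b)(1-hY)Y^b$, and the second becomes $Y\mapsto h^{-1}$. So (a) is the presentation $B[h^{-1}]=B[Y]/(1-hY)$.

(b) Filter $\Delta$ by the order $p\ge1$ of the pole along $g=0$. Every graded piece is $B[y^{\pm1}]/(g)=B[h^{-1}]$, so $\Delta$ is flat. Since $y\partial_yg=g-1$, for $f\in B[y^{\pm1}]$ we have

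$$(y\partial_y+\gamma)(fg^{-p})\equiv p\,fg^{-p-1}\pmod{g^{-p}B[y^{\pm1}]}.$$

The operator thus maps each graded piece bijectively onto the next. It is therefore injective, and the simple poles form a complement of its image. The map $\operatorname{res}$ annihilates the image, because exact forms have no residue. It sends $f/g$ to $f|_{y=1/h}$, so it is bijective on the simple poles. ∎

**Proposition 4.4.** *There is a quasi-isomorphism of complexes of $D$-modules $K(V_R)\to K(V_E)$ sending $\Phi_R$ to $\Phi_E$. If no $\gamma_l$ lies in $\mathbb Z_{\le0}$, there is also one $K(W)\to K(V_E)$ sending $\Phi_L$ to $\Phi_E$.*

*Proof.* Let $V^\circ\subset V_R$ be spanned by the elements that have no pole along at least one $g_l$. Such an element is a polynomial in the $z_j$ with $j\in I_l$. So it is annihilated by $[\theta]_v$ once $|v^{(l)}|=(Av)_l$ is large. Applying $(\ast)$ with $u'=(M,\dots,M,0,\dots,0)$ and $M$ large shows that $K(V^\circ)$ is acyclic. We may thus replace $V_R$ by $V_R/V^\circ$.

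Taking tensor products over $B$, we have

$$W=\Big(\bigotimes_{l=1}^kB[y_l]\Big)\Phi_L,\qquad V_R/V^\circ=\Big(\bigotimes_{l=1}^k\Delta_l\Big)e^{h_0}t^d.$$

For $l\le k$, the operator $\nabla_l$ acts on the $l$-th factor by the first map of Lemma 4.3. A tensor product of flat resolutions of flat modules resolves their tensor product. So the Koszul complexes of $\nabla_1,\dots,\nabla_k$ on $W$ and on $V_R/V^\circ$ are resolutions of $V_E$. The augmentations are

$$\operatorname{cay}(fy^b\Phi_L)=(-1)^{|b|}(\gamma)_b\,fh^{-b}\Phi_E\quad(f\in B),\qquad \operatorname{res}(F)=(-1)^k\operatorname*{Res}_{y=1/h}F\frac{dy}y.$$

Both commute with every derivative $\partial$ in $z$ or $x$. For $\operatorname{res}$, differentiate under the integral over a small torus. For $\operatorname{cay}$, note that differentiating $e^{y_lh_l}$ produces the factor $y_l\,\partial h_l$, while differentiating $h_l^{-\gamma_l-b_l}$ produces $-(\gamma_l+b_l)h_l^{-1}\partial h_l$. These terms correspond because $(\gamma_l)_{b_l+1}=(\gamma_l+b_l)(\gamma_l)_{b_l}$.

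The full Koszul complex is the total complex of the double complex formed by $\nabla_1,\dots,\nabla_k$ and $\nabla_{k+1},\dots,\nabla_m$. The augmentations therefore induce the required quasi-isomorphisms. ∎

We can now state the main theorem. Let $\pi_L,\pi_E,\pi_R$ be the projections to $\mathbb A^N$ from

$$X_L=\mathbb A^N\times\mathbb G_m^{\,k+n},\qquad X_E=(\mathbb A^N\times\mathbb G_m^{\,n})\setminus\{h_1\cdots h_k=0\},\qquad X_R=X_L\setminus\{g_1\cdots g_k=0\}.$$

**Theorem 4.5.** *If $d$ is non-resonant, then in the derived category of $\mathcal D_{\mathbb A^N}$-modules*

$$\begin{aligned}M_A(d)&\simeq\int_{\pi_L}\mathcal O_{X_L}\,y^\gamma x^ce^{h_0+\sum_{l\ge1}y_lh_l}\\&\simeq\int_{\pi_E}\mathcal O_{X_E}\,h_1^{-\gamma_1}\cdots h_k^{-\gamma_k}x^ce^{h_0}\\&\simeq\int_{\pi_R}\mathcal O_{X_R}\,y^\gamma x^ce^{h_0}.\end{aligned}$$

*If no $\gamma_l$ lies in $\mathbb Z_{\le0}$, and in particular if no $\gamma_l$ is an integer, the isomorphisms are canonical: they are determined by sending $[1]$ to the classes of $\Phi_L\,dt/t$, $\Phi_E\,dx/x$, and $\Phi_R\,dt/t$.*

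*Proof.* If no $\gamma_l$ lies in $\mathbb Z_{\le0}$, Propositions 4.2 and 4.4 give quasi-isomorphisms

$$M_A(d)\leftarrow K(D\Phi_L)\to K(V_L)\leftarrow K(W)\to K(V_E)\leftarrow K(V_R),$$

which match the stated generators.

In general, $M_A(d)\simeq K(V_L)$ still holds by Proposition 4.2. Adding an integer vector to $\gamma$ preserves non-resonance and does not change $V_L$, $V_E$, or $V_R$. So the other two isomorphisms follow from the case already treated. ∎

**Remark 4.6.** If all $\gamma_l\notin\mathbb Z$, the last two isomorphisms hold for every $c$, which recovers [M1, Theorems 6.5, 6.6]. Indeed, $y_l\partial_{y_l}+\gamma_l+y_lh_l$ is bijective on $B[y_l^{\pm1}]/B[y_l]$, being triangular with non-zero diagonal entries $\gamma_l+b$. Likewise $y_l\partial_{y_l}+\gamma_l$ is bijective on $B[y_l^{\pm1}]$. Taking tensor products shows, without using $(\ast)$, that $K(W)\to K(V_L)$ and $K(V_R)\to K(V_R/V^\circ)$ are quasi-isomorphisms.

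## References

[A] A. Adolphson, Hypergeometric functions and rings generated by monomials, *Duke Math. J.* 73 (1994), 269–290.

[AS] A. Adolphson and S. Sperber, $A$-hypergeometric systems that come from geometry, *Proc. Amer. Math. Soc.* 140 (2012); arXiv:1007.4030.

[B1] F. Beukers, Algebraic $A$-hypergeometric functions, *Invent. Math.* 180 (2010), 589–610.

[B2] F. Beukers, Irreducibility of $A$-hypergeometric systems, arXiv:1007.4644.

[CFG] F.-J. Castro-Jiménez, M.-C. Fernández-Fernández, and M. Granger, Gevrey expansions of hypergeometric integrals II, arXiv:1904.07584.

[FF] M.-C. Fernández-Fernández, Irregular hypergeometric $\mathcal D$-modules, *Adv. Math.* 224 (2010), 1735–1764.

[Fu] L. Fu, The stable GKZ hypergeometric $\mathcal D$-module, arXiv:2602.16941.

[GKZ] I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, *Adv. Math.* 84 (1990), 255–271.

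[GZK] I. M. Gelfand, A. V. Zelevinsky, and M. M. Kapranov, Hypergeometric functions and toral manifolds, *Funct. Anal. Appl.* 23 (1989), 94–106.

[HTT] R. Hotta, K. Takeuchi, and T. Tanisaki, *$D$-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.

[M1] S.-J. Matsubara-Heo, Laplace, Residue, and Euler integral representations of GKZ hypergeometric functions, arXiv:1801.04075.

[M2] S.-J. Matsubara-Heo, Euler and Laplace integral representations of GKZ hypergeometric functions, arXiv:1904.00565.

[S] M. Saito, Isomorphism classes of $A$-hypergeometric systems, *Compositio Math.* 128 (2001), 323–338.

[SW] M. Schulze and U. Walther, Hypergeometric $\mathcal D$-modules and twisted Gauß–Manin systems, *J. Algebra* 322 (2009); arXiv:0712.2021.
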